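\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{thm-restate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Cor}[thm]{Corollary}

\newcommand{\cu}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\gs}{\sigma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\dist}{dist}

\title{Optimal thickenings of complexes to pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

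\begin{document}

\begin{abstract}
We thicken every finite connected $d$-dimensional simplicial complex to a pseudomanifold of dimension $d+1$. More generally, for $d+1\le n\le 2d$ we thicken it to an $n$-dimensional pseudomanifold whose singular set has dimension at most $2d-1-n$, and realize it as a retract of a closed one. We prove that these bounds are optimal, even up to homotopy.
\end{abstract}

\maketitle

\section{Introduction}

A finite $d$-dimensional simplicial complex can always be thickened to a $2d$-dimensional manifold, by immersing it in $\rr^{2d}$ and pulling back a regular neighborhood. Bestvina--Kapovich--Kleiner showed that no smaller dimension works for a product of $d$ figure eights, even up to homotopy \cite{bkk}. Jankiewicz and Schreve recently saved one dimension by allowing singular points. For $d\ge 2$, they thicken any finite $d$-complex to an orientable pseudomanifold of dimension $2d-1$ with isolated singularities \cite[Thm 1.1]{js}.

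In this paper, we determine how far the dimension can be lowered, and how large a singular set this requires. The \emph{singular set} $\Sing(P)$ of a pseudomanifold $P$ consists of the points near which $P$ is not a PL manifold with boundary. We set $\dim\emptyset=-1$, so that $P$ has isolated singularities exactly when $\dim\Sing(P)\le 0$. A pseudomanifold is \emph{normal} if its simplices of codimension at least two have connected links. Our main result is:

\begin{restatable}{thm}{main}\label{t:main}
Let $X$ be a finite connected simplicial complex of dimension $d\ge1$, and let $d+1\le n\le 2d$. Then $X$ PL embeds as a strong deformation retract in a compact, orientable, normal $n$-dimensional pseudomanifold $P$ with collared boundary, such that
\[
\dim\Sing(P)\le 2d-1-n .
\]
\end{restatable}

The case $n=2d$ is the classical thickening, and the case $n=2d-1$ recovers the theorem of Jankiewicz and Schreve. The lowest case is $n=d+1$. Together with \cite[Thm 2C.5]{Hatcher}, it gives the following.

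\begin{Cor}
For $d\ge 1$, the homotopy type of any finite connected $d$-dimensional CW-complex contains a compact, orientable, normal pseudomanifold with boundary of dimension $d+1$.
\end{Cor}

As in \cite[Thm 1.3]{js}, Davis's reflection group trick yields a closed version.

\begin{restatable}{thm}{mainclosed}\label{t:closed}
Let $X$ be a finite connected simplicial complex of dimension $d\ge 1$, and let $d+1\le n\le 2d$. Then $X$ is a retract of a closed, orientable, normal $n$-dimensional pseudomanifold $Q$ with $\dim\Sing(Q)\le 2d-1-n$, which is aspherical whenever $X$ is.
\end{restatable}

Both theorems are optimal for every $d$ and $n$. In the next statement, $P$ need not be compact, orientable, normal or aspherical.

\begin{restatable}{thm}{mainsharp}\label{t:sharp}
Let $X_d$ be the product of $d\ge1$ figure eights, and let $P$ be an $n$-dimensional pseudomanifold, possibly with boundary. If there is a $\pi_1$-injective map $X_d\to P$, then
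\[
n\ge d+1\qquad\text{and}\qquad \dim\Sing(P)\ge 2d-1-n .
\]
\end{restatable}

In particular, the dimension $2d-1$ in \cite{js} cannot be lowered while keeping the singularities isolated.

The proof of Theorem~\ref{t:main} uses an explicit branched cover. After subdivision, $X$ lies in a join of $d+1$ sets of $m$ points. This join is the preimage of the standard real $d$-simplex under a PL version of the map $\cc^{d+1}\to\cc^{d+1}$ which raises each coordinate to the $m$-th power. We enlarge the simplex to a generic real affine subspace $E$ of dimension $n$ and take the preimage of $E$. The result is a cover of $E$ branched along $d+1$ subspaces of codimension two. These subspaces are transverse away from a set of dimension $2d-1-n$, and where they are transverse the cover is a manifold. We let $P$ be a regular neighborhood of $X$ in this cover.

Theorem~\ref{t:sharp} follows from a Borsuk--Ulam type theorem for maps from a product of $d$ tripods to $P$ (Theorem~\ref{t:tripods}). When $P$ is a manifold, such theorems are proved with the equivariant Thom class of the diagonal in $P\times P$. In general this class is only defined away from the diagonal copy of $\Sing(P)$, and so we have to move an equivariant $(n+1)$-chain off that set. The local homology of a product of $2d$ tripods is concentrated in degree $2d$, and we show that this leaves enough room when $n+1+\dim\Sing(P)<2d$.

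Our results also apply to the \emph{pseudomanifold action dimension} introduced in \cite[Remark 1.4]{js}. For a group $G$ and $k\ge -1$, let $\pdim_k(G)$ be the least dimension of a contractible pseudomanifold $P$ with $\dim\Sing(P)\le k$ on which $G$ acts properly. Let $\pdim(G)$ be the minimum over all $k$. We write $F_2$ for the free group of rank two.

\begin{restatable}{Cor}{mainaction}\label{c:action}
If $G$ has a finite $K(G,1)$ of dimension $d\ge 1$, then
\[
\pdim_k(G)\le\max\{d+1,\ 2d-1-k\}\qquad\text{and}\qquad \pdim(G)\le d+1 .
\]
Equality holds throughout if $G=(F_2)^d$, or if $G$ acts freely and cocompactly by automorphisms on a thick, locally finite Euclidean building of dimension $d$.
\end{restatable}

Jankiewicz and Schreve raise the problem of finding lower bounds when $d\ge3$, and they ask whether requiring isolated singularities can change the invariant \cite[Question 1.6]{js}. Corollary~\ref{c:action} shows that it can.

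\begin{example}
The group $(F_2)^3$ needs dimension $6$ to act properly on a contractible manifold. The least dimension drops to $5$ if isolated singularities are allowed, and to $4$ if arbitrary singularities are allowed. For $G=(F_2)^d$ with $d\ge 2$ we have $\pdim_0(G)-\pdim(G)=d-2$, so the difference is unbounded.
\end{example}

\subsection*{Related work}
The closest earlier work is \cite{js}, whose construction is by general position and coning. For $d=2$ the dimensions $d+1$ and $2d-1$ agree. Thickenings in that case go back at least to Quinn (see \cite{ham}), and Manning and Ruffoni use them to build negatively curved $3$-pseudomanifolds whose groups are not cubulable \cite{mr}. Our construction is modeled on Pham's description of the join inside the Fermat hypersurface $z_0^m+\dots+z_d^m=1$ \cite{Pham}, \cite[Section 9]{Milnor}. That hypersurface has real dimension $2d$ and plays the role of our case $n=2d$.

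For manifolds, the lower bounds in Corollary~\ref{c:action} are due to Bestvina--Kapovich--Kleiner for products of free groups \cite{bkk}, and to Schreve for buildings \cite{Schreve}. We reduce the building case to a product of trees using a theorem of Bensaid and Nguyen \cite{bn}. Deducing nonembeddability from the Borsuk--Ulam theorem is an idea of Flores \cite{Flores}, and versions with a manifold as target were proved by Conner--Floyd \cite[Section 33]{cf} and Volovikov \cite{Volovikov}. The new part of Section~\ref{s:lower} is the treatment of the singular set.

\section{Pseudomanifolds and their singular sets}

Our reference for PL topology is \cite{rs}. All simplicial complexes are locally finite, and we use the same letter for a complex and its underlying polyhedron.

\subsection{Pseudomanifolds}

\begin{defn}
Let $n\ge1$. An \emph{$n$-dimensional pseudomanifold} is a connected simplicial complex $P$ in which every simplex lies in an $n$-simplex, and every $(n-1)$-simplex lies in at most two. The $(n-1)$-simplices which lie in only one $n$-simplex generate the \emph{boundary} $\partial P$. We call $P$ \emph{closed} if it is compact and $\partial P=\emptyset$. We call $P$ \emph{orientable} if its $n$-simplices can be oriented so that adjacent ones induce opposite orientations on their common facet. The boundary is \emph{collared} if it has an open neighborhood PL homeomorphic to $\partial P\times[0,1)$, with $\partial P$ corresponding to $\partial P\times 0$.
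\end{defn}

A point of $P$ is \emph{singular} if none of its neighborhoods is PL homeomorphic to an open subset of $\rr^{n-1}\times[0,\infty)$. The singular points form a subcomplex $\Sing(P)$ of dimension at most $n-2$. Its simplices are those whose links are neither PL spheres nor PL discs.

We will recognize normal pseudomanifolds by the following standard criterion. It shows in particular that, for connected polyhedra, being a normal $n$-dimensional pseudomanifold is a local property which does not depend on the triangulation.

\begin{lem}\label{l:recognition}
A connected simplicial complex $P$ is a normal $n$-dimensional pseudomanifold if and only if it has a closed subpolyhedron $\Sigma$ of dimension at most $n-2$ such that
\begin{itemize}
\item[(a)] $P-\Sigma$ is a PL $n$-manifold, possibly with boundary, and is dense in $P$;
\item[(b)] every point has arbitrarily small open neighborhoods $O$ with $O-\Sigma$ connected.
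\end{itemize}
In this case $\partial P$ is the closure of $\partial(P-\Sigma)$, and $P$ is orientable if and only if $P-\Sigma$ is. Moreover, (a) and (b) then hold for $\Sigma=\Sing(P)$.
\end{lem}

\begin{proof}
Assume (a) and (b). By density, every simplex lies in an $n$-simplex. The interior of an $(n-1)$-simplex contains a point of $P-\Sigma$. So this simplex lies in one $n$-simplex if that point is in $\partial(P-\Sigma)$, and in two otherwise. Deleting a closed subpolyhedron of codimension at least two from a manifold affects neither connectedness nor orientability. Comparing $P-\Sigma$ with the complement of the $(n-2)$-skeleton therefore gives the claim on orientations.

Let $\gs$ be a simplex of dimension at most $n-2$. Choose $O$ as in (b) around an interior point of $\gs$, and inside the open star of $\gs$. Then $O-\Sigma-\gs$ is connected and dense in $O-\gs$, so $O-\gs$ is connected. The join projection maps $O-\gs$ onto $\Lk_P(\gs)$. Hence $P$ is normal.

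Conversely, let $P$ be normal and put $\Sigma=\Sing(P)$, so that (a) holds. Links of positive dimension are again normal pseudomanifolds. By induction on dimension, any two top-dimensional simplices of a normal pseudomanifold are joined by a sequence of such simplices in which consecutive ones share a facet. Apply this to links. It shows that a small open conical neighborhood $O$ of any point stays connected when the $(n-2)$-skeleton is deleted. What remains is dense in $O-\Sigma$, which gives (b).
\end{proof}

\subsection{Regular neighborhoods}

\begin{lem}\label{l:neighborhood}
Let $Z$ be an orientable normal $n$-dimensional pseudomanifold without boundary, and let $X\subsetneq Z$ be a nonempty compact connected subpolyhedron. Then $X$ has a compact polyhedral neighborhood $P$ with nonempty frontier $L$ such that:
\begin{enumerate}
\item $X$ is a strong deformation retract of $P$;
\item $L=L\times0$ has an open PL neighborhood $L\times(-1,1)$ in $Z$ which meets $P$ in $L\times[0,1)$;
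\item $P$ is an orientable normal $n$-dimensional pseudomanifold, $\partial P=L$, and $\Sing(P)\subseteq\Sing(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Triangulate $Z$ so that $X$ is a full subcomplex, and let $h:Z\to[0,1]$ be the simplicial map with $h^{-1}(0)=X$. Put $P=h^{-1}[0,\frac12]$ and $L=h^{-1}(\frac12)$. Since $Z$ is connected, $L\neq\emptyset$. A simplex $\gs$ which meets $L$ is the join of a face in $X$ and a face in $h^{-1}(1)$, and sliding along the join lines proves (1).

Cut each such $\gs$ at the levels $\frac14,\frac12,\frac34$. This gives a convex cell structure on $h^{-1}[\frac14,\frac34]$ with the same face poset as $L\times[-1,1]$, where the interval is subdivided at $0$. Convex cell complexes with isomorphic face posets have isomorphic barycentric subdivisions, and (2) follows.

For (3), note that the local PL type of a point of $L\times(-1,1)$ depends only on its first coordinate. So $\Sing(Z)$ meets this set in $\Sigma_0\times(-1,1)$ for some $\Sigma_0\subseteq L$. The link in $L$ of a point of $L-\Sigma_0$ suspends to a PL sphere, so it is itself a PL sphere. Thus $L-\Sigma_0$ is a PL $(n-1)$-manifold, dense in $L$, and $P-\Sing(Z)$ is an orientable PL manifold with boundary $L-\Sigma_0$, dense in $P$.

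It remains to check condition (b) of Lemma~\ref{l:recognition} for $\Sigma=P\cap\Sing(Z)$. At points of $P-L$ it is inherited from $Z$. At points of $L$, take the images of the neighborhoods in $Z$ under the open map $L\times(-1,1)\to L\times[0,1)$, $(x,s)\mapsto(x,|s|)$.
\end{proof}

\section{Thickening simplicial complexes to pseudomanifolds}

This section contains the proof of Theorem~\ref{t:main}. We fix $d\ge 1$ and $d+1\le n\le 2d$, and put $c=n-d$, so that $1\le c\le d$. The coordinates of $\cc^{d+1}$ are indexed by $\{0,\dots,d\}$.

\subsection{Embedding a simplicial complex in a branched cover}

Let $m\ge2$, let $\mu_m$ be the group of $m$-th roots of unity, and put $\zeta=e^{2\pi i/(4m)}$. The rays through the powers of $\zeta$ cut $\cc$ into $4m$ sectors. Let $\phi:\cc\to\cc$ be the map which is real linear on each sector and satisfies $\phi(\zeta^a)=i^a$ for all $a$. This is a PL version of $z\mapsto z^m$. It is open, its fibers are the $\mu_m$-orbits, and over $\cc-0$ it is the connected $m$-fold covering. Define
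\[
\Phi:\cc^{d+1}\to\cc^{d+1},\qquad \Phi(z_0,\dots,z_d)=(\phi(z_0),\dots,\phi(z_d)).
\]
Let $\Delta^d\subset\rr^{d+1}\subset\cc^{d+1}$ be the convex hull of the standard basis.

\begin{lem}\label{l:join}
Every finite $d$-dimensional simplicial complex $X$ PL embeds in $\Phi^{-1}(\Delta^d)$ for $m$ sufficiently large.
\end{lem}

\begin{proof}
We have
\[
\Phi^{-1}(\Delta^d)=\{(t_0\omega_0,\dots,t_d\omega_d): t\in\Delta^d,\ \omega_j\in\mu_m\},
\]
which is the join of $d+1$ copies of the finite set $\mu_m$. If $m$ is large, we can send the barycenters of the $j$-simplices of $X$ injectively to the $j$-th copy, for each $j$. The vertices of a simplex in the barycentric subdivision $X'$ are barycenters of simplices of distinct dimensions. So this assignment extends to a simplicial embedding of $X'$.
\end{proof}

\subsection{Slicing the branched cover}

Let
\[
V=\{(q(0),\dots,q(d)) : q \text{ is a real polynomial of degree less than } c\}\subset\rr^{d+1}.
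\]
This subspace has dimension $c$. By interpolation, for $J\subseteq\{0,\dots,d\}$ the coordinate projection $V\to\rr^J$ is surjective if $|J|\le c$ and injective if $|J|\ge c$. Put
\[
E=\Big\{x+iy : x\in\rr^{d+1},\ \sum_j x_j=1,\ y\in V\Big\},\qquad Z=\Phi^{-1}(E).
\]
Then $E$ is a real affine space of dimension $d+c=n$ which contains $\Delta^d$, and $Z$ is a noncompact polyhedron which contains $\Phi^{-1}(\Delta^d)$. Let $H_j=\{w\in E: w_j=0\}$ and $H=\bigcup_j H_j$.

\begin{lem}\label{l:slice}
Let $J\subseteq\{0,\dots,d\}$.
\begin{enumerate}
\item If $|J|\le c$, then the coordinate projection $E\to\cc^J$ is surjective.
\item If $|J|>c$, then $\dim\bigcap_{j\in J}H_j\le 2d-1-n$.
\item The $H_j$ are pairwise distinct affine subspaces of codimension two in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the imaginary parts can be prescribed because $V\to\rr^J$ is surjective. The real parts can be prescribed because $|J|\le d$, which leaves a coordinate free to satisfy $\sum x_j=1$. In (2), a point $x+iy$ of the intersection has $y=0$, because $V\to\rr^J$ is injective. So the intersection has dimension $d-|J|\le d-c-1=2d-1-n$. Finally, (1) shows that $H_j$ has codimension two, and the $j$-th vertex of $\Delta^d$ lies in $H_l$ exactly when $l\ne j$.
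\end{proof}

\begin{prop}\label{p:Z}
The polyhedron $Z$ is an orientable normal $n$-dimensional pseudomanifold without boundary, and $\dim\Sing(Z)\le 2d-1-n$.
\end{prop}

\begin{proof}
(1) \emph{Local models for $Z$:}
For $J\subseteq\{0,\dots,d\}$, let
\[
Z_J=\{(w,u)\in E\times\cc^J : \phi(u_j)=w_j\text{ for all } j\in J\}.
\]
Note that $Z_{\{0,\dots,d\}}$ is a copy of $Z$. Given $z\in Z$, put $J(z)=\{j: z_j=0\}$. For $j\notin J(z)$, the map $\phi$ is a PL homeomorphism near $z_j$. Hence
\[
z'\longmapsto\big(\Phi(z'),(z'_j)_{j\in J(z)}\big)
\]
is a PL homeomorphism from a neighborhood of $z$ in $Z$ onto a neighborhood of $(\Phi(z),0)$ in $Z_{J(z)}$.

\medskip\noindent
(2) \emph{Connectedness away from the branch locus:}
Let $O\subseteq E$ be a nonempty convex open set, and let $J=\{j: H_j\cap O\ne\emptyset\}$. We claim that the part of $Z_J$ lying over $O-H$ is connected.

The base $O-H$ is connected by Lemma~\ref{l:slice}(3). Over it, $Z_J$ is a covering whose monodromy $\pi_1(O-H)\to(\zz/m)^J$ records the winding numbers of the coordinates $w_j$, $j\in J$. For each $j\in J$, Lemma~\ref{l:slice}(3) gives a point of $O\cap H_j$ which lies in no other $H_l$. Along a small circle linking $H_j$ at this point, $w_j$ has winding number $\pm1$ and the other coordinates have winding number $0$. So the monodromy is surjective, which proves the claim.

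\medskip\noindent
(3) \emph{$Z$ is an orientable normal pseudomanifold:}
We apply Lemma~\ref{l:recognition} with $\Sigma=\Phi^{-1}(H)$. Since $\Phi$ is PL with finite fibers, $\dim\Sigma=n-2$. The complement $Z-\Sigma$ covers $E-H$, so it is an orientable PL $n$-manifold without boundary. It is dense because $\Phi:Z\to E$ is open. Step (2) with $O=E$ shows that $Z-\Sigma$ is connected, and hence so is $Z$.

For $z\in Z$, let $O$ run through the open balls about $\Phi(z)$ in $E$ which are small enough to meet $H_j$ only for $j\in J(z)$. The parts of $Z_{J(z)}$ over these balls form a neighborhood basis at $(\Phi(z),0)$. So steps (1) and (2) give condition (b).

\medskip\noindent
(4) \emph{The singular set:}
Suppose that $|J|\le c$. By Lemma~\ref{l:slice}(1) there is an affine isomorphism $E\cong\cc^J\times\rr^{n-2|J|}$ whose first component is the coordinate projection. A point $(w,u)\in Z_J$ is then freely determined by $u$ and the second component of $w$. So $Z_J$ is PL homeomorphic to $\cc^J\times\rr^{n-2|J|}=\rr^n$.

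By step (1), every singular point $z$ therefore has $|J(z)|>c$. Thus $\Phi(\Sing(Z))$ lies in the union of the intersections in Lemma~\ref{l:slice}(2). As $\Phi$ is PL with finite fibers, $\dim\Sing(Z)\le 2d-1-n$.
\end{proof}

\subsection{Thickening to a pseudomanifold with boundary}

\main*

\begin{proof}
For large $m$, Lemma~\ref{l:join} embeds $X$ in $\Phi^{-1}(\Delta^d)\subsetneq Z$. By Proposition~\ref{p:Z} we can apply Lemma~\ref{l:neighborhood} to $X\subset Z$. The resulting neighborhood $P$ has all the required properties, since $\dim\Sing(P)\le\dim\Sing(Z)\le 2d-1-n$.
\end{proof}

\begin{remark}
When $n=2d-1$, the singular set of $Z$ is discrete, so it misses the product neighborhood of $\partial P$. Then $\partial P$ is a closed manifold, and the link of each singular point is a closed connected manifold. In \cite{js} the cone points lie on the boundary.
\end{remark}

\section{Closed pseudomanifolds from the reflection group trick}

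We recall the construction from \cite[Chapters 5 and 11]{Davis}. Let $P$ be a finite connected simplicial complex, and let $L$ be a nonempty flag subcomplex with vertex set $S$. For $s\in S$, the \emph{mirror} $P_s$ is the closed star of $s$ in the barycentric subdivision $L'$. A nonempty family of mirrors has a common point exactly when its indices span a simplex of $L$, and its intersection is then a cone.

Let $W$ be the right-angled Coxeter group with nerve $L$. For $x\in P$, let $W_x$ be the finite subgroup generated by those $s$ with $x\in P_s$. The space $\cu(W,P)$ is the quotient of $W\times P$ which identifies $(w,x)$ with $(w',x)$ whenever $w^{-1}w'\in W_x$. The group $W$ acts properly on it, and the stabilizers are the conjugates of the groups $W_x$. These inject into the abelianization $(\zz/2)^S$, so the commutator subgroup $\Gamma$ acts freely. The quotient
\[
Q(P,L)=\cu(W,P)/\Gamma
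\]
is a compact connected polyhedron made of copies $gP$, $g\in(\zz/2)^S$. Projection to the second factor retracts it onto $P$. We use two standard facts.

\begin{itemize}
\item[(D1)] If $P$ is the cone on $L$, then $Q(P,L)$ is PL homeomorphic to a cube complex whose vertices are the copies of the cone point, and in which every vertex has link $L$ \cite[Section 1.2]{Davis}.
\item[(D2)] List the elements of $W$ as $w_1,w_2,\dots$ in order of nondecreasing length. For $j>1$, the copy $w_jP\subset\cu(W,P)$ meets $w_1P\cup\dots\cup w_{j-1}P$ in $w_j\big(\bigcup_{s\in\gs}P_s\big)$, where $s$ runs over the vertices of a nonempty simplex $\gs$ of $L$ \cite[Lemma 4.7.2 and Section 8.1]{Davis}.
\end{itemize}

\begin{prop}\label{p:reflection}
Let $Z$, $P$ and $L=\partial P$ be as in Lemma~\ref{l:neighborhood}, with $P$ triangulated so that $L$ is flag. Then $Q=Q(P,L)$ is a closed orientable normal $n$-dimensional pseudomanifold with $\dim\Sing(Q)\le\dim\Sing(Z)$. It is aspherical if $P$ is.
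\end{prop}

\begin{proof}
We first show that every point of $Q$ has a neighborhood PL homeomorphic to an open subset of $Z$. This is clear for points in a copy of $P-L$. The copies of the collar $L\times[0,1)$ form an open subset of $Q$ which contains all other points. The base of the cone on $L$ is also collared. So by (D1), this open set is PL homeomorphic to an open subset of the cube complex which contains no vertex. An interior point of a $(j+1)$-cube, $j\geq 0$, has a neighborhood which is the product of $\rr^{j+1}$ with the open cone on $\Lk_L(\gs)$, for some $j$-simplex $\gs$ of $L$. A point $(x,0)\in L\times(-1,1)\subset Z$ with $x$ interior to $\gs$ has a neighborhood of the same form.

By Lemma~\ref{l:recognition}, $Q$ is therefore a closed normal pseudomanifold, and $\dim\Sing(Q)\le\dim\Sing(Z)$. Each $(n-1)$-simplex of $L'$ lies in exactly one mirror $P_s$, and its copy in $gP$ is shared with $gsP$. So we can orient $Q$ by giving $gP$ the orientation of $P$ if $g$ has an even number of nontrivial coordinates, and the opposite orientation otherwise.

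The union of mirrors in (D2) is contractible, since each nonempty subfamily of these mirrors intersects in a cone. By induction, $w_1P\cup\dots\cup w_jP$ is homotopy equivalent to a wedge of $j$ copies of $P$. If $P$ is aspherical, then so are these wedges. Hence the increasing union $\cu(W,P)$ is aspherical, and it covers $Q$.
\end{proof}

\mainclosed*

\begin{proof}
Take $X\subset P\subset Z$ from the proof of Theorem~\ref{t:main}. Subdivide $P$ barycentrically to make $\partial P$ flag, and apply Proposition~\ref{p:reflection}. The retraction is the composite $Q\to P\to X$.
\end{proof}

\section{Lower bounds for the singular set}\label{s:lower}

In this section, chains and homology are singular with coefficients in $\ff_2$. We write $\widetilde C_*(U)$ for the augmented chain complex of a space $U$. Its term in degree $-1$ is spanned by the empty simplex $\one$, even if $U$ is empty. We write $\Delta$ for the diagonal map $x\mapsto(x,x)$ of any space.

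Let $Y$ be the \emph{tripod}, that is, the metric tree made of three edges of length one with a common endpoint. We give $Y^d$ the maximum metric. All of our lower bounds come from the following.

\begin{restatable}{thm}{maintripods}\label{t:tripods}
Let $d,n\ge1$ and $-1\le k\le d-1$, and suppose that $n+k\le 2d-2$. Let $P$ be a metrizable space and $\Sigma\subseteq P$ a closed subset of covering dimension at most $k$, such that $P-\Sigma$ embeds in a topological $n$-manifold. Then for every continuous map $f:Y^d\to P$ there are $x,y\in Y^d$ with $f(x)=f(y)$ and $\dist(x,y)\ge1$.
\end{restatable}

\subsection{Equivariant homology and the diagonal}

Let $(C,\partial)$ be a chain complex over $\ff_2$ which is bounded below and has an involution $t$. Its \emph{Borel complex} is $\bigoplus_{j\ge0}e_j\otimes C$, where $e_j$ has degree $j$, with differential
\[
e_j\otimes a\longmapsto e_{j-1}\otimes(1+t)a+e_j\otimes\partial a\qquad(e_{-1}=0).
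\]
We denote its homology by $H^t_*(C)$. For the singular chains of a space $U$ with an involution, this is the usual equivariant homology $H_*^t(U)=H_*(S^\infty\times_{\zz/2}U)$, and likewise for pairs. The spectral sequence $H_j(\zz/2;H_q(C))\Rightarrow H^t_{j+q}(C)$ gives:

\begin{itemize}
\item[(E1)] If $H_r(C)=0$ for $r<n$, then $H_n^t(C)$ is naturally isomorphic to the coinvariants of $H_n(C)$. In particular, it vanishes if also $H_n(C)=0$.
\item[(E2)] An equivariant quasi-isomorphism induces an isomorphism on $H_*^t$.
\end{itemize}

The square of a space always carries the involution which exchanges the factors.

\begin{lem}\label{l:thom}
Let $\Sigma$ be a closed subset of a metrizable space $P$, and suppose that $P-\Sigma$ embeds in a topological $n$-manifold. Then there is a homomorphism
\[
u:H_n^t\big(P^2-\Delta(\Sigma)\big)\to\ff_2
\]
which vanishes on the image of $H^t_n(P^2-\Delta(P))$ and takes the value $1$ on the class of $e_n\otimes(p,p)$ for every $p\in P-\Sigma$.
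\end{lem}

\begin{proof}
Regard $N=P-\Sigma$ as a subspace of an $n$-manifold $M$. After doubling, we may assume that $\partial M=\emptyset$. The Thom isomorphism
\[
H_r(M^2,M^2-\Delta(M))\cong H_{r-n}(M)
\]
is natural for open subsets of $M$; see \cite[Section VIII.11]{Dold}. So these groups vanish for $r<n$. For $r=n$ there is one summand $\ff_2$ for each component of $M$, and each summand is preserved by the involution. By (E1), $H_n^t(M^2,M^2-\Delta(M))\cong H_0(M)$. Let $u_M$ be this isomorphism followed by the augmentation.

We claim that $u_M(e_n\otimes(p,p))=1$ for all $p\in M$. By naturality it suffices to treat $M=\rr^n$. The map $(x,y)\mapsto x-y$ is then an equivariant homotopy equivalence from our pair to $(\rr^n,\rr^n-0)$ with the antipodal involution. We have $H_n^t(\rr^n-0)=H_n(\rr P^{n-1})=0$. So the generator $e_n\otimes\{0\}$ of $H_n^t(\rr^n)=H_n(\rr P^\infty)$ has nonzero image in $H_n^t(\rr^n,\rr^n-0)$, as claimed.

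The open sets $N^2$ and $P^2-\Delta(P)$ cover $P^2-\Delta(\Sigma)$. Excision and (E2) give
\[
H_n^t\big(P^2-\Delta(\Sigma),P^2-\Delta(P)\big)\cong H_n^t\big(N^2,N^2-\Delta(N)\big).
\]
Define $u$ by mapping to this relative group, including $N$ in $M$, and applying $u_M$.
\end{proof}

\subsection{A Mayer--Vietoris complex}

We use a form of the classical Mayer--Vietoris double complex. Fix a finite nonempty set $I$, and let $J$ range over its nonempty subsets. A \emph{system} $\mathbf U$ is a family of spaces $U_J$ with $U_J\subseteq U_{J'}$ whenever $J\subseteq J'$. We abbreviate $U_{\{j\}}$ to $U_j$. Put
\[
\cC_r(\mathbf U)=\bigoplus_J\widetilde C_{r+|J|-1}(U_J),\qquad D=\partial+\delta,
\]
where $(\delta a)_J=\sum_{j\in J}a_{J-\{j\}}$ if $|J|\ge2$, and $(\delta a)_J=0$ if $|J|=1$. This is a chain complex which is bounded below, and it is functorial for compatible families of maps $U_J\to U'_J$. There is a natural injective chain map
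\[
\iota:\widetilde C_*\Big(\bigcap_{j\in I}U_j\Big)\to\cC_*(\mathbf U),
\]
which places a copy of a given chain in each summand with $|J|=1$.

\begin{lem}\label{l:mv}
Let $\mathbf U$ be a system.
\begin{enumerate}
\item Suppose that $U_J$ is contractible whenever $|J|\ge k+2$, and that $\widetilde H_q(U_J)=0$ for all $J$ and all $q\le \ell$. Then $H_r(\cC(\mathbf U))=0$ for $r\le \ell-k$.
\item Suppose that the $U_j$ are open subsets of one space, and that $U_J=\bigcup_{j\in J}U_j$ for all $J$. Then $\iota$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The summands with $|J|\ge p$ form a subcomplex for each $p$. This is a finite filtration, and the homology of its successive quotients in degree $r$ is made up of the groups $\widetilde H_{r+|J|-1}(U_J)$. Under the hypotheses of (1), all of these vanish when $r+k\le \ell$.

For (2), let $\cC'\subseteq\cC(\mathbf U)$ be obtained by replacing each $\widetilde C_*(U_J)$ with its subcomplex $\sum_{j\in J}\widetilde C_*(U_j)$. By the theorem on small chains \cite[Prop 2.21]{Hatcher} and the filtration above, the inclusion of $\cC'$ is a quasi-isomorphism. For a singular simplex $s$, possibly the empty one, let $I(s)$ be the set of $j$ such that $s$ lies in $U_j$. Then $s$ occurs in the $J$-summand of $\cC'$ exactly when $J$ meets $I(s)$. So under $\delta$, the copies of $s$ span the cochain complex of the full simplex on $I$ relative to its face on $I-I(s)$. This complex is exact if $I(s)\ne I$. If $I(s)=I$, its cohomology is spanned by $\iota(s)$. Hence the quotient of $\cC'$ by the image of $\iota$ is a double complex which is exact for $\delta$. It has finitely many terms in each total degree, so it is acyclic.
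\end{proof}

\subsection{Products of tripods}

We need two properties of $Y^d$.

\begin{lem}\label{l:box}
Let $B=B_1\times\dots\times B_d$, where each $B_l$ is a proper closed subset of $Y$. Then $\widetilde H_q(Y^d-B)=0$ for $q\le d-2$.
\end{lem}

\begin{proof}
The open set $Y-B_l$ is nonempty and has contractible components. So $H_*(Y,Y-B_l)$ is concentrated in degree one. The pair $(Y^d,Y^d-B)$ is the product of these pairs, so by the K\"unneth formula its homology is concentrated in degree $d$. Since $Y^d$ is contractible, $\widetilde H_q(Y^d-B)\cong H_{q+1}(Y^d,Y^d-B)$.
\end{proof}

\begin{lem}\label{l:sphere}
There is a continuous map $g:S^{2d-1}\to Y^d$ with $\dist(g(z),g(-z))\ge1$ for all $z$.
\end{lem}

\begin{proof}
Let $v_j$, $j\in\zz/3$, be the leaves of $Y$. Let $\gamma:\rr/6\zz\to Y$ be the loop which rests at $v_j$ during $[2j,2j+1]$ and runs along the geodesic from $v_j$ to $v_{j+1}$ during $[2j+1,2j+2]$. For every $s$, one of $\gamma(s)$ and $\gamma(s+3)$ is a leaf, and the other lies on the geodesic between the two remaining leaves. So their distance is at least $1$.

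Identify $\rr/6\zz$ with the boundary of the unit disc $\mathbb D^2$, so that adding $3$ is the antipodal map. Since $Y$ is contractible, $\gamma$ extends over $\mathbb D^2$. Let $g$ be the restriction of $\gamma\times\dots\times\gamma$ to $\partial\big((\mathbb D^2)^d\big)$, which we identify radially with $S^{2d-1}$. Every point $z$ of this sphere has a coordinate in $\partial\mathbb D^2$, and in that coordinate $g(z)$ and $g(-z)$ are at distance at least $1$.
\end{proof}

\maintripods*

\begin{proof}
Write $X=Y^d$ and $\Omega=\{(x,y)\in X^2:\dist(x,y)\ge1\}$, and let $F=f\times f$. Suppose for a contradiction that $F(\Omega)\subseteq P^2-\Delta(P)$. Replacing $P$ by $f(X)$ and $\Sigma$ by $\Sigma\cap f(X)$, we may assume that $P$ is a compact metric space.

\medskip\noindent
(1) \emph{Covering the singular set:}
As $\Omega$ is compact, there is $\epsilon>0$ such that $\dist(f(x),f(y))\ge\epsilon$ for all $(x,y)\in\Omega$. Since $\dim\Sigma\le k$, we can write $\Sigma=\bigcup_{j\in I}A_j$ as a finite union of closed sets of diameter less than $\epsilon$, no $k+2$ of which have a common point. If $\Sigma=\emptyset$, we use a single empty set. For nonempty $J\subseteq I$, put
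\[
A_J=\bigcap_{j\in J}A_j,\qquad B_J=\prod_{l=1}^d\mathrm{pr}_l\big(f^{-1}(A_J)\big)\subseteq X,
\]
where $\mathrm{pr}_l:X\to Y$ is the $l$-th projection. Any two points of $f^{-1}(A_J)$ are at distance less than $1$. Since we use the maximum metric, the same holds for $B_J$. In particular, the factors of $B_J$ are proper closed subsets of $Y$, and $B_J\times B_J$ is disjoint from $\Omega$.

Define four systems by
\begin{align*}
V_J&=X-B_J, & U_J&=X^2-(B_J\times B_J),\\
V'_J&=P-A_J, & U'_J&=P^2-\Delta(A_J).
\end{align*}
Since $f^{-1}(A_J)\subseteq B_J$, we have maps of systems $f:\mathbf V\to\mathbf V'$ and $F:\mathbf U\to\mathbf U'$. We also have diagonal maps $\Delta:\mathbf V\to\mathbf U$ and $\Delta:\mathbf V'\to\mathbf U'$, with $F\Delta=\Delta f$. The involution $t$ acts on $\mathbf U$ and $\mathbf U'$, the map $F$ is equivariant, and $(1+t)\Delta_*=0$.

\medskip\noindent
(2) \emph{Homology of the four systems:}
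If $|J|\ge k+2$, then $B_J=\emptyset$, so $V_J$ and $U_J$ are contractible. Lemma~\ref{l:box}, applied to $Y^d$ and to $Y^{2d}$, gives $\widetilde H_q(V_J)=0$ for $q\le d-2$ and $\widetilde H_q(U_J)=0$ for $q\le 2d-2$. By hypothesis $-1\le d-2-k$ and $n\le 2d-2-k$. So Lemma~\ref{l:mv}(1) and (E1) give
\begin{equation}\label{e:vanish}
H_{-1}(\cC(\mathbf V))=0\qquad\text{and}\qquad H_n^t(\cC(\mathbf U))=0.
\end{equation}
The systems $\mathbf V'$ and $\mathbf U'$ satisfy the hypothesis of Lemma~\ref{l:mv}(2). So the maps
\begin{equation}\label{e:quasi}
\iota:\widetilde C_*(P-\Sigma)\to\cC_*(\mathbf V')\qquad\text{and}\qquad
\iota:\widetilde C_*\big(P^2-\Delta(\Sigma)\big)\to\cC_*(\mathbf U')
\end{equation}
are quasi-isomorphisms. The second one is equivariant.

\medskip\noindent
(3) \emph{An equivariant cycle which bounds:}
Note that $n\le 2d-1$. Since $\widetilde H_q(S^{2d-1})=0$ for $q\le 2d-2$, we can inductively choose $j$-chains $c_j$ in $S^{2d-1}$, for $0\le j\le n$, such that $c_0$ is a point and $\partial c_j=(1+t)c_{j-1}$ for $j\ge1$. Here $t$ is the antipodal map. By Lemma~\ref{l:sphere}, $z\mapsto(g(z),g(-z))$ is an equivariant map $S^{2d-1}\to\Omega$. We use it to regard the $c_j$ as chains in $\Omega\subseteq\bigcap_{j\in I}U_j$. In the Borel complex of $\widetilde C_*(\Omega)$, the chain
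\[
\alpha=\sum_{j=0}^n e_{n-j}\otimes c_j
\]
has boundary $e_n\otimes\one$, as all other terms cancel in pairs.

By \eqref{e:vanish} there is $b\in\cC_0(\mathbf V)$ with $Db=\iota(\one)$. Since $(1+t)\Delta_*b=0$, the chain $e_n\otimes\Delta_*b$ has boundary $e_n\otimes\iota(\one)$. Hence
\[
\beta=\iota(\alpha)+e_n\otimes\Delta_*b
\]
is an $n$-cycle in the Borel complex of $\cC(\mathbf U)$. By \eqref{e:vanish}, it is a boundary.

\medskip\noindent
(4) \emph{Pushing the cycle into $P^2-\Delta(\Sigma)$:}
We have $Df_*b=\iota(\one)$, so $f_*b$ is a cycle in the cokernel of the first map in \eqref{e:quasi}. This cokernel is acyclic. So there are $a\in\widetilde C_0(P-\Sigma)$ and $h\in\cC_1(\mathbf V')$ with
\[
f_*b=\iota(a)+Dh.
\]
Applying $D$ and using the injectivity of $\iota$, we get $\partial a=\one$. That is, $a$ is a sum of an odd number of points of $P-\Sigma$. It follows that
\[
\xi=F_*\alpha+e_n\otimes\Delta_*a
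\]
is an $n$-cycle in the Borel complex of $\widetilde C_*(P^2-\Delta(\Sigma))$. Moreover,
\[
F_*\beta=\iota(F_*\alpha)+e_n\otimes\Delta_*f_*b=\iota(\xi)+e_n\otimes D\Delta_*h.
\]
The last term is the boundary of $e_n\otimes\Delta_*h$, because $(1+t)\Delta_*h=0$. The left side is a boundary by step (3). So $\iota(\xi)$ is a boundary, and by \eqref{e:quasi} and (E2), so is $\xi$.

\medskip\noindent
(5) \emph{Evaluating the Thom class:}
Pass to ordinary chains by the quotient map $\widetilde C_*\to C_*$ which kills $\one$. The two summands of $\xi$ become cycles, and step (4) gives
\[
[F_*\alpha]=[e_n\otimes\Delta_*a]\quad\text{in }H_n^t\big(P^2-\Delta(\Sigma)\big).
\]
Apply the homomorphism $u$ of Lemma~\ref{l:thom}. The left side goes to $0$, because $F(\Omega)$ misses $\Delta(P)$. The right side goes to $1$, because $a$ consists of an odd number of points. This is the desired contradiction.
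\end{proof}

\subsection{Group actions on pseudomanifolds}

Let $T$ be the $3$-regular tree with edges of length one.

\begin{prop}\label{p:action}
Let $G$ act cocompactly by isometries on a proper metric space $\mathcal B$ which contains a bi-Lipschitz copy of $T^d$, where $d\geq 1$. Suppose that $G$ acts properly on an $n$-dimensional pseudomanifold $P$, and that there is a continuous equivariant map $f:\mathcal B\to P$. Then $n+\dim\Sing(P)\ge 2d-1$ and $n\ge d+1$.
\end{prop}

\begin{proof}
Choose a compact set $K\subseteq\mathcal B$ with $GK=\mathcal B$. By properness, the set $G_0$ of elements $g$ with $gf(K)\cap f(K)\ne\emptyset$ is finite. If $x,y\in K$ and $f(gx)=f(g'y)$, then $g^{-1}g'\in G_0$. So every fiber of $f$ has diameter at most that of the compact set $G_0K$.

The tree $T$ contains an isometric copy of $Y$ rescaled by any factor $R>0$. For large $R$, the composite $Y^d\to T^d\to\mathcal B\to P$ therefore has all fibers of diameter less than $1$. Put $k=\dim\Sing(P)$, so that $k\le n-2$. If $n+k\le 2d-2$, then $k\le d-2$, and we contradict Theorem~\ref{t:tripods} with $\Sigma=\Sing(P)$. Hence $2d-1\le n+k\le 2n-2$, which gives both inequalities.
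\end{proof}

\mainsharp*

\begin{proof}
The universal cover $\mathcal B$ of $X_d$ is a product of $d$ four-regular trees, so it contains $T^d$. The group $\pi_1(X_d)$ injects into $\pi_1(P)$, so it acts properly on the universal cover $\widetilde P$. The given map lifts to an equivariant map $\mathcal B\to\widetilde P$. Since $\widetilde P$ is an $n$-dimensional pseudomanifold with $\dim\Sing(\widetilde P)=\dim\Sing(P)$, Proposition~\ref{p:action} applies.
\end{proof}

\mainaction*

\begin{proof}
Let $X$ be a finite $d$-dimensional simplicial $K(G,1)$ \cite[Thm 2C.5]{Hatcher}, and apply Theorem~\ref{t:closed} with $n=\max\{d+1,2d-1-k\}$. Then $G$ is a subgroup of $\pi_1(Q)$, so it acts properly on $\widetilde Q$. This is a contractible $n$-dimensional pseudomanifold whose singular set has dimension at most $2d-1-n\le k$. This proves the upper bounds.

For the lower bounds, let $\mathcal B$ be the universal cover of $X_d$ or the building, as the case may be. Bensaid and Nguyen proved that a thick Euclidean building of rank $d$ with cocompact affine Weyl group contains a bi-Lipschitz copy of $T^d$ \cite[Thm 1.1]{bn}. The condition on the Weyl group holds here because the chambers are compact. In both cases $G$ permutes the cells of $\mathcal B$ freely. So if $G$ acts properly on a contractible pseudomanifold $P$, we can build an equivariant map $\mathcal B\to P$ one orbit of cells at a time. Proposition~\ref{p:action} now gives $\dim P\ge\max\{d+1,\ 2d-1-\dim\Sing(P)\}$.
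\end{proof}

The pseudomanifold $\widetilde Q$ has empty boundary, while the lower bounds allow boundary. So Corollary~\ref{c:action} holds whether or not boundary is permitted in the definition of $\pdim_k$.

\end{document}
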